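# Ghost characters and Ng's conjecture by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagasato proved that Ng's conjecture, which compares the abelian cord ring of a knot with the character variety of its double branched cover, holds for a knot if and only if the knot has no ghost characters. We give a short proof from the definitions, using the Cayley–Hamilton identity for $2\times2$ matrices and the linear algebra of symmetric forms. The same argument gives the equations of the trace-free slice and the conjecture for knots with at most three bridges. An example shows that the passage to the reduced cord ring in Nagasato's formulation cannot be omitted.

## 1. Introduction

### Definitions and statement

Fix a diagram of a knot $K$ with arcs $1,\dots,n$. Write each crossing as $(i,j,k)$, where $i$ is the overarc and $j,k$ are the underarcs. The knot group $G$ has Wirtinger generators $m_1,\dots,m_n$ and a relation $m_k=m_i^{\pm1}m_jm_i^{\mp1}$ at each crossing.

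The *fundamental variety* $F=F_2(K)$ is the set of complex symmetric $n\times n$ matrices $x$ with $x_{aa}=2$ and
$$x_{aj}+x_{ak}=x_{ij}x_{ai}\qquad\text{for every arc $a$ and every crossing }(i,j,k).\tag{F2}$$
The $\mathbb C$-algebra presented by these equations is Ng's complexified abelian cord ring $R=HC_0^{ab}(K)\otimes\mathbb C$. (Ng's generators are the $-x_{ab}$.) Thus $\mathbb C[F]=R/\sqrt0$. The *rank* of a point of $F$ is its rank as a matrix.

A representation $\sigma:G\to \mathrm{SL}_2(\mathbb C)$ is *trace-free* if every $\sigma(m_a)$ has trace $0$. A point $x\in F$ is a *ghost character* if there is no trace-free $\sigma$ with $x_{ab}=-\operatorname{tr}\sigma(m_am_b)$ for all $a,b$. In [N], ghost characters are described both in this way and as the points at which certain equations (GH) have no solution. Proposition 5 shows that the two descriptions agree.

The fundamental group $\Gamma$ of the double branched cover $\Sigma_2K$ is the even-length subgroup of $G$ modulo the squares of the meridians. That is, $\Gamma$ is the even-length subgroup of
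$$\Pi=\langle m_1,\dots,m_n\mid m_a^2=1,\ \ m_k=m_im_jm_i\text{ at each crossing}\rangle .$$
Put $g_a=m_1m_a$. Then $g_1=1$ and $m_am_b=g_a^{-1}g_b$, so the $g_a$ generate $\Gamma$.

Let $X$ be the set of characters $\chi_\rho=\operatorname{tr}\circ\rho$ of representations $\rho:\Gamma\to\mathrm{SL}_2(\mathbb C)$, and put $t_g(\chi)=\chi(g)$. As usual, $X$ is a closed algebraic set with coordinates $t_{g_a}$, $t_{g_ag_b}$, $t_{g_ag_bg_c}$ [CS, GM]. Consider the map
$$p:X\to F,\qquad p(\chi)=\big(\chi(m_am_b)\big)_{a,b},$$
and its dual
$$h:\mathbb C[F]\to\mathbb C[X],\qquad h(x_{ab})=t_{m_am_b}.$$
Lemma 3 below confirms that $p$ takes values in $F$. Ng's conjecture [Ng, Conjecture 5.7], in the form treated by Nagasato [N, Conjecture 4.4], says that $h$ is an isomorphism. Equivalently, $p$ is biregular.

**Theorem 1.** *For every knot $K$:*

* *(a) a point of $F$ is a ghost character if and only if its rank is at least $4$;*
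* *(b) $h$ is injective if and only if $F$ has no point of rank at least $5$;*
* *(c) $h$ is surjective if and only if $F$ has no point of rank exactly $4$.*

*Hence Ng's conjecture holds for $K$ if and only if $K$ has no ghost characters.*

### Previous results

Ng [Ng] constructed the map and proved the conjecture for 2-bridge knots.

Cornwell [C1] brought the rank into this problem. He related the points of rank at most $3$ to trace-free characters. He proved that $h$ is an isomorphism when all ranks are at most $3$, in particular for 3-bridge knots, and that it is not one when some rank exceeds $4$. His paper builds on Nagasato's skein-theoretic equations for the trace-free characters, on lemmas of Magnus [M], and on determinant identities from [GM].

The last sentence of Theorem 1 is the main theorem of Nagasato [N, Theorem 4.10], whose proof is the only one of the full equivalence that I know. It first derives equations for the trace-free characters from handle slides in the Kauffman bracket skein algebra and from the equations in [GM] for the character variety of a free group. It then computes Fricke discriminants and treats irreducible and reducible representations separately, using results of Magnus, of Florentino, and of Nagasato and Yamaguchi [NY].

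Ghost characters do occur. Nagasato and Suzuki [NS] computed them for the torus knots $T_{4,5}$ and $T_{5,6}$.

### What is new

The contribution is the proof in Section 2. It uses no skein theory, no defining equations for character varieties, no discriminants, and no distinction between reducible and irreducible representations. It quotes no result beyond the standard facts in the definitions above.

The idea is that (F2) describes vectors in the kernel of $x$. When $x$ is realized as a Gram matrix in the least possible dimension, these vectors become linear relations among $2\times 2$ matrices. Those linear relations are exactly the group relations.

Parts (a)–(c) refine Nagasato's statement, though much of the refinement can be assembled from [C1] and [N]. Section 3 reproves the other main results of [N] in a few lines each. Section 4 gives a knot without ghost characters for which $R$ is not reduced, an example I have not seen elsewhere.

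Several ingredients are borrowed.

* The use of the Gram matrix $(\operatorname{tr}A_a^{-1}A_b)$ is classical; see [M], and [H] for a recent use.
* Fan and Whang [FW] view $\mathrm{SL}_2$ as a sphere on which $AB^{-1}A$ is a reflection operation, in their study of surface groups.
* The link between the relation $A_k=A_iA_j^{-1}A_i$ and double branched covers is known from the core group of a link [W].
* The use of transposition in part (c) comes from [N].

## 2. Proof of Theorem 1

Let $M$ be the space of complex $2\times2$ matrices, with the nondegenerate symmetric bilinear form
$$\langle A,B\rangle=\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB .$$
It satisfies $\langle A,A\rangle=2\det A$ and $\langle I,A\rangle=\operatorname{tr}A$. Since $\langle I,I\rangle\ne0$, the form is also nondegenerate on the 3-dimensional space $M_0=I^\perp$ of trace-free matrices.

For $C\in\mathrm{SL}_2(\mathbb C)$, Cayley–Hamilton reads $C+C^{-1}=(\operatorname{tr}C)I$. Hence, for $A,B\in \mathrm{SL}_2(\mathbb C)$,
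$$\langle A,B\rangle=\operatorname{tr}(A^{-1}B),\qquad B+AB^{-1}A=\langle A,B\rangle A.\tag{1}$$
For the second identity, take $C=A^{-1}B$ and multiply on the left by $A$.

Call a tuple $(A_1,\dots,A_n)$ in $\mathrm{SL}_2(\mathbb C)$ a *colouring* if at every crossing
$$A_k=A_iA_j^{-1}A_i,\qquad\text{or equivalently, by (1),}\qquad A_j+A_k=\langle A_i,A_j\rangle A_i.\tag{2}$$
Pairing the second equation with $A_a$ shows that the Gram matrix $x_{ab}=\langle A_a,A_b\rangle$ of a colouring lies in $F$.

A colouring is *based* if $A_1=I$. Replacing each $A_a$ by $A_1^{-1}A_a$ turns any colouring into a based colouring with the same Gram matrix.

**Lemma 2.** *A point $x\in F$ is the Gram matrix of a colouring if and only if $\operatorname{rank}x\le4$. It is the Gram matrix of a trace-free colouring if and only if $\operatorname{rank}x\le3$.*

*Proof.* Let $W$ be $M$ or $M_0$. A Gram matrix of vectors in $W$ has rank at most $\dim W$.

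Conversely, $x$ induces a nondegenerate symmetric form on $V_x=\mathbb C^n/\ker x$, a space of dimension $\operatorname{rank}x$. The images $e_a\in V_x$ of the standard basis vectors have Gram matrix $x$. The equations (F2) say precisely that
$$e_j+e_k=x_{ij}e_i\quad\text{in }V_x\tag{3}$$
at every crossing. If $\operatorname{rank}x\le\dim W$, there is a linear isometric embedding $V_x\to W$, because both spaces have orthonormal bases. Let $A_a$ be the image of $e_a$. Then $\det A_a=x_{aa}/2=1$, and (3) gives (2). ∎

**Lemma 3.**

*(i) The trace-free colourings are exactly the tuples $(\sigma(m_a))_a$, where $\sigma$ is a trace-free representation of $G$. The Gram matrix of this tuple is $(-\operatorname{tr}\sigma(m_am_b))_{a,b}$.*

*(ii) The based colourings are exactly the tuples $(\rho(g_a))_a$, where $\rho:\Gamma\to \mathrm{SL}_2(\mathbb C)$ is a representation. The Gram matrix of this tuple is $p(\chi_\rho)$.*

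*Proof.* (i) A trace-free $A\in \mathrm{SL}_2(\mathbb C)$ satisfies $A^{-1}=-A$. For such matrices, therefore, $A_i^{\pm1}A_jA_i^{\mp1}=A_iA_j^{-1}A_i$, and the Wirtinger relations coincide with (2). Also $\langle A_a,A_b\rangle=-\operatorname{tr}A_aA_b$.

(ii) In $\Gamma$ we have $g_ig_j^{-1}g_i=m_1m_im_jm_i=g_k$. So $(\rho(g_a))_a$ is a based colouring. By (1), its Gram matrix has entries $\operatorname{tr}\rho(g_a^{-1}g_b)=\chi_\rho(m_am_b)$.

Conversely, given a based colouring, put
$$\gamma_a=\begin{pmatrix}0&A_a^{-1}\\ A_a&0\end{pmatrix}.$$
Then $\gamma_a^2=1$, and (2) gives $\gamma_i\gamma_j\gamma_i=\gamma_k$. So $m_a\mapsto\gamma_a$ is a representation of $\Pi$. It is block diagonal on $\Gamma$, and its upper left block sends $g_a$ to $A_1^{-1}A_a=A_a$. ∎

**Lemma 4.** *Let $(A_a)$ be a based colouring with Gram matrix $x$, and put $\delta_{abc}=\operatorname{tr}A_aA_bA_c-\operatorname{tr}A_aA_cA_b$. Then*
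$$\begin{aligned}\operatorname{tr}A_a&=x_{1a},\qquad \operatorname{tr}A_aA_b=x_{1a}x_{1b}-x_{ab},\\ 2\operatorname{tr}A_aA_bA_c&=2x_{1a}x_{1b}x_{1c}-x_{1a}x_{bc}-x_{1b}x_{ac}-x_{1c}x_{ab}+\delta_{abc}.\end{aligned}\tag{4}$$
*Moreover, $x$ has rank $4$ if and only if some $\delta_{abc}$ is nonzero.*

*Proof.* The first two formulas follow from the definition of the form. Polarizing Cayley–Hamilton gives
$$BC+CB=(\operatorname{tr}B)\,C+(\operatorname{tr}C)\,B-\langle B,C\rangle I.\tag{5}$$
For the third formula, put $B=A_b$ and $C=A_c$, multiply by $A_a$, and take traces.

The trilinear form $\delta(A,B,C)=\operatorname{tr}ABC-\operatorname{tr}ACB$ is alternating, by cyclicity of the trace. It vanishes when an argument is $I$, and on matrix units $\delta(E_{11},E_{12},E_{21})=1$. It is therefore a volume form on the 3-dimensional space $M/\mathbb CI$.

Since $A_1=I$, it follows that some $\delta_{abc}$ is nonzero exactly when the $A_a$ span $M$. The form on $M$ is nondegenerate, so this happens exactly when $x$ has rank $4$. ∎

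*Proof of Theorem 1.* (a) Combine Lemma 2 with Lemma 3(i).

(b) By Lemma 2 and Lemma 3(ii), $p(X)$ is the set of points of $F$ of rank at most $4$. If this is all of $F$, then $h$ is injective. Otherwise some $5\times5$ minor of $x$ is a nonzero element of $\ker h$.

(c) Suppose that $F$ has no point of rank $4$. By Lemma 4, all $\delta_{abc}$ vanish for every based colouring. Then (4) expresses each coordinate $t_{g_a}$, $t_{g_ag_b}$, $t_{g_ag_bg_c}$, on the whole of $X$, as a polynomial in the functions $h(x_{ab})$. So $h$ is surjective.

Suppose instead that $x\in F$ has rank $4$. By Lemmas 2 and 4, it is the Gram matrix of a based colouring $(A_a)$ with some $\delta_{abc}\ne0$. The transposes $(A_a^{T})$ form a based colouring with the same Gram matrix, and
$$\operatorname{tr}A_a^TA_b^TA_c^T=\operatorname{tr}A_aA_cA_b\ne\operatorname{tr}A_aA_bA_c .$$
By Lemma 3(ii), the function $t_{g_ag_bg_c}$ takes two different values on $p^{-1}(x)$. So it is not in the image of $h$. ∎

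## 3. The other results of [N]

### Equations for the trace-free slice

The trace-free slice $S_0(K)$ is the set of pairs $(x,y)$ given by
$$x_{ab}=-\operatorname{tr}\sigma(m_am_b),\qquad y_{abc}=-\operatorname{tr}\sigma(m_am_bm_c)\quad(a<b<c),$$
for trace-free representations $\sigma$. Regard $y$ as a column vector, and let $\Lambda^3x$ be the matrix of $3\times 3$ minors of $x$. Nagasato's general hexagon relations are the entries of the equation
$$\Lambda^3x=2\,yy^{T}.\tag{GH}$$

**Proposition 5** ([N, Theorem 2.1]). *$S_0(K)$ is the set of pairs $(x,y)$ with $x\in F$ that satisfy (GH). In particular, $x\in F$ is a ghost character if and only if (GH) has no solution $y$.*

*Proof.* By (5), the form $\operatorname{tr}ABC$ is alternating on $M_0$. The quaternion units
$$Q_1=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\qquad Q_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Q_3=Q_1Q_2$$
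are an orthogonal basis of $M_0$, with $\langle Q_s,Q_s\rangle=2$ and $-\operatorname{tr}Q_1Q_2Q_3=2$. Let $P$ be the $3\times n$ matrix of coordinates of the $\sigma(m_a)$ in this basis. Then $x=2P^TP$, and $y_{abc}$ is twice the minor of $P$ on columns $a,b,c$. Multiplicativity of the determinant gives (GH).

Conversely, let $(x,y)$ satisfy (GH), where $x\in F$ has rank $r$. Then $\binom r3=\operatorname{rank}\Lambda^3x\le1$, so $r\le3$. By Lemma 2 and Lemma 3(i), some trace-free colouring $(A_a)$ gives a point $(x,y')\in S_0(K)$. Now $yy^T=y'y'^T$, so $y=\pm y'$. The colouring $(-A_a)$ gives $(x,-y')$, so both signs occur in $S_0(K)$. ∎

### Knots with at most three bridges

The following bound is due to Cornwell [C1, C2]. With Theorem 1(a), it gives [N, Theorem 4.8].

**Proposition 6.** *If $G$ is generated by $b$ meridians, then every $x\in F$ has rank at most $b$. In particular, a knot of bridge number at most $3$ has no ghost characters and satisfies Ng's conjecture.*

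*Proof.* On $V_x$ consider the orthogonal reflections $s_a(v)=v-\langle v,e_a\rangle e_a$. By (3), $s_ie_j=-e_k$, so $s_is_js_i=s_k$ at each crossing. Thus $m_a\mapsto s_a$ defines an action of $G$ in which every meridian fixes a hyperplane pointwise. The subspace fixed by $G$ therefore has codimension at most $b$.

A vector fixed by $G$ is orthogonal to every $e_a$, and hence is zero. So $\dim V_x\le b$. Finally, the group of a $b$-bridge knot is generated by $b$ meridians. ∎

### The fibres of $p$

Nagasato and Yamaguchi [NY] define a map $\widehat\Phi:S_0(K)\to X$. It sends $\chi_\sigma$ to the character of the representation $m_am_b\mapsto-\sigma(m_am_b)$. The next statement, together with Theorem 1, contains [N, Theorem 4.9].

**Proposition 7.** *The fibre $p^{-1}(x)$ has one point if $\operatorname{rank}x\le3$, two points if $\operatorname{rank}x=4$, and none if $\operatorname{rank}x\ge5$. The image of $\widehat\Phi$ is the union of the one-point fibres. Hence $\widehat\Phi$ is surjective if and only if $F$ has no point of rank $4$.*

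*Proof.* The proof of Theorem 1 shows that the fibre is nonempty exactly in rank at most $4$, and that it has at least two points in rank $4$. By (4), a point of the fibre is determined by the vector $(\delta_{abc})$. This vector is zero in rank at most $3$.

By the proof of Lemma 4, $\delta_{abc}$ is a fixed constant times the determinant of $(I,A_a,A_b,A_c)$ in a fixed orthonormal basis of $M$. So each product $\delta_{abc}\delta_{def}$ is a fixed constant times a $4\times4$ minor of $x$. Thus $x$ determines the vector $(\delta_{abc})$ up to one overall sign, and the fibre has at most two points.

Finally, $p\widehat\Phi(x,y)=x$. By Theorem 1(a), the image of $\widehat\Phi$ meets exactly the fibres over points of rank at most $3$. ∎

## 4. The nilradical must be removed

Ng's original wording concerns the map $R\to\mathbb C[X]$, and Nagasato replaces $R$ by $R/\sqrt0$. Since $\mathbb C[X]$ is a ring of functions, it is reduced. So Theorem 1 shows that $R\to\mathbb C[X]$ is an isomorphism if and only if $K$ has no ghost characters and $R$ is reduced. The second condition does not follow from the first.

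**Proposition 8.** *The pretzel knot $P(3,3,3)$ has no ghost characters, but its ring $R$ is not reduced.*

This example was suggested by work on non-reduced character schemes of small Seifert manifolds [DKS, D]. The proof is independent of that work.

*Proof.* The standard diagram has nine arcs $u_s,v_s,w_s$, with $s\in\mathbb Z/3$. Reading down the $s$-th twist column gives the sequence
$$u_s,\ u_{s+1},\ v_s,\ w_s,\ w_{s+1}.$$
Each of the three middle terms is the overarc of a crossing whose underarcs are its two neighbours.

*$F$ is finite and contains no ghost characters.* Let $x\in F$, and denote the vector in $V_x$ of each arc by the name of that arc. Equation (F2) with $a=i$ gives $x_{ij}=x_{ik}$. So consecutive terms in column $s$ all have the same product $c_s=\langle u_s,u_{s+1}\rangle$. By (3),
$$v_s=c_su_{s+1}-u_s,\qquad w_s=c_sv_s-u_{s+1},\qquad w_{s+1}=c_sw_s-v_s.\tag{6}$$
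Thus the three vectors $u_s$ span $V_x$, so $x$ is not a ghost character. Moreover $x$ is determined by $(c_1,c_2,c_3)$.

Substituting the first two equations of (6) into the third gives $d_s=0$, where
$$d_s=(c_s^3-2c_s+c_{s+1})\,u_{s+1}-(c_s^2-1)\,u_s-(c_{s+1}^2-1)\,u_{s+2}.$$
Pairing with $u_s$ gives
$$c_s^4=4c_s^2-2-c_sc_{s+1}+(c_{s+1}^2-1)c_{s+2}.$$
The right side has total degree $3$. By induction on degree, $\mathbb C[F]$ is spanned by the monomials in $c_1,c_2,c_3$ with all exponents at most $3$. Hence $F$ is finite.

*$R$ maps onto $D=\mathbb C[\varepsilon]/(\varepsilon^2)$.* Put $c=-1+\varepsilon$. Give the free $D$-module on $u_1,u_2,u_3$ the symmetric form with $\langle u_s,u_s\rangle=2$ and $\langle u_s,u_{s+1}\rangle=c$. Define $v_s$ and $w_s$ by the first two equations of (6), with every $c_s=c$. Then
$$\langle v_s,v_s\rangle=\langle w_s,w_s\rangle=2,\qquad \langle u_{s+1},v_s\rangle=\langle v_s,w_s\rangle=c.$$
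The two sides of the third equation of (6) differ by
$$d_s=(c^2-1)(c\,u_{s+1}-u_s-u_{s+2}).$$
This vector is orthogonal to $u_{s+1}$. Its product with $u_s$, and with $u_{s+2}$, is $(c+1)^2(c-1)(c-2)$, which is zero in $D$. So the Gram matrix of the nine vectors satisfies (F2) and defines a homomorphism $R\to D$. This homomorphism is onto, because its image contains $c$.

If $R$ were reduced, it would equal $\mathbb C[F]$, a finite product of copies of $\mathbb C$. Every quotient of such a ring is reduced, but $D$ is not. ∎
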